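# Gravitational instabilities of superspinars at arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** A superspinar is a Kerr geometry with $a>M$, cut off at a surface $r=r_0$. Growing gravitational modes of these objects have been found numerically, at low multipoles and moderate spins. We prove that they exist for every $a>M$ and every $0<r_0<2M$. For the Dirichlet condition of the numerical studies, the growth rate tends to a positive limit as $l=m\to\infty$. We give this limit in closed form, and it stays of order $1/M$ as $a/M\to\infty$. An exact flux formula shows, however, that this surface amplifies waves. We therefore prove that every lossless causal mirror is unstable too, whatever its frequency response. Finally, we prove that an absorbing surface with $r_0\ge\max(M,a/\sqrt2)$ has no growing electromagnetic mode, even when an ergoregion remains outside it.

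---

Gimon and Hořava [1] proposed that high-energy physics could replace the singular region of a Kerr spacetime with $a>M$ by a regular core (we set $G=c=1$). The core is unknown, so stability studies represent it by a boundary condition at some radius $r_0>0$. This also removes the region that supports the unstable modes of the naked singularity [2].

Pani, Barausse, Berti and Cardoso [3], extending Ref. [4], solved the Teukolsky equation numerically with a Dirichlet or a locally ingoing condition at $r_0$. They found growing modes with $l\le5$, up to $a\approx3.6M$ and $a\approx2M$ respectively. For the Dirichlet condition they conjectured that modes with $l=m\gg1$ are unstable at any spin. They cautioned that these modes might grow too slowly to matter.

Later work left this question open. Nakao *et al.* [5] and Roy *et al.* [6] used near-extremal approximations to argue that many boundary conditions are stable, without identifying their physical meaning. Maggio *et al.* [7,8] found, numerically and by matched expansions, that absorption can quench the instability of Kerr-like objects, mainly for $a<M$. Hod [9] constructed static scalar modes for $a>M$. Zhong, Cardoso and Maggio [10] gave evidence that scalar fields with $a<M$ are unstable exactly when $r_0<2M$. The closest rigorous result is Moschidis's proof [11] of Friedman's ergoregion instability [12]. It concerns scalar fields, and it gives unbounded energy but no exponentially growing mode.

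Here we prove the conjecture of Ref. [3] for all $0<r_0<2M$ and compute the growth rate (Sec. II B). We then prove instability for all lossless mirrors at once (Sec. II C), and electromagnetic stability for an absorbing surface (Sec. III). As in Ref. [3], boundary conditions are imposed mode by mode. All results are analytical.

## I. The superspinar model and its energy flux

We consider electromagnetic ($s=1$) and gravitational ($s=2$) perturbations proportional to $e^{-i\omega t+im\phi}$. Let $R$ and $\lambda$ be the radial function and separation constant of the Teukolsky equation [13], in the conventions of Ref. [3]. Define

$$\Delta=r^2-2Mr+a^2,\qquad K=(r^2+a^2)\omega-am,\qquad \epsilon^2=a^2-M^2,$$

$$W=K/\sqrt\Delta,\qquad \sigma=\epsilon^2/\Delta,\qquad \Lambda=\lambda+s(s+1),\qquad d=a\omega(m-a\omega).$$

A prime denotes $d/dz=\sqrt\Delta\,d/dr$, where $z=\ln(r-M+\sqrt\Delta)$, and $z_0=z(r_0)$. For $f=\Delta^{s/2+1/4}R$ the radial equation becomes

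$$f''+(U+2isW')f=0,\qquad U=W^2+(s^2-\tfrac14)\sigma-\Lambda-\tfrac14. \tag{1}$$

The outgoing solution satisfies

$$f\sim r^{-s-1/2}e^{i\omega r_*},\qquad r\to\infty, \tag{2}$$

where $dr_*/dr=(r^2+a^2)/\Delta$. It is analytic in $\omega$, and it decays along the line ${\rm Im}\,z=\pi/2-\arg\omega$.

To decide whether a surface reflects, absorbs or emits, we need the flux at finite radius. We use the Teukolsky–Starobinsky current [14,15], in an explicit form. Set

$$\begin{aligned}
s=1:\quad&\beta=W,\qquad q=2W^2-\Lambda;\\
s=2:\quad&\beta=4W^3+2W''-2(\Lambda-1)W,\\
&q=8W^4+8W'^2-8(\Lambda-1)W^2+\Lambda(\Lambda-2)-20d.
\end{aligned} \tag{3}$$

Appendix A shows that

$$q'=4s\beta W',\qquad \tfrac12\beta'''+2U\beta'+U'\beta=2sqW'. \tag{4}$$

Define $\hat f$ by the first equation below. The second then follows from Eqs. (1) and (4):

$$\hat f=(q+i\beta')f-2i\beta f',\qquad \hat f'=i(\beta''+2\beta U)f+(q-i\beta')f'. \tag{5}$$

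One more derivative shows that $\hat f$ solves Eq. (1) with $s\to-s$. Thus $f$ describes $\psi_0$ (or $\phi_0$), and $\hat f$ describes $\psi_4$ (or $\phi_2$). The determinant of the map (5),

$$\mathcal C^2=q^2+\beta'^2-2\beta\beta''-4\beta^2U, \tag{6}$$

is a ratio of Wronskians and hence constant. It is the Teukolsky–Starobinsky constant. For $s=1$, Eq. (A2) gives $\mathcal C^2=\Lambda^2+4d$.

For real $\omega$ and $\Lambda$, the functions $\hat f$ and $\bar f$ solve the same equation. Their Wronskian gives the conserved quantity

$$N=\tfrac i2(\hat f\bar f'-\hat f'\bar f)=\beta|f'|^2-\beta'{\rm Re}(\bar ff')+(\beta U+\tfrac12\beta'')|f|^2+qJ, \tag{7}$$

where $J={\rm Im}(\bar ff')$. Expanding $|\hat f|^2$ gives

$$4\beta N=|\hat f|^2-\mathcal C^2|f|^2. \tag{8}$$

Evaluating Eq. (8) at infinity identifies $\omega N$ as a positive multiple of the net outward energy flux [14]. For the outgoing solution,

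$$N=\lim_{r\to\infty}4^sW^{2s+1}|f|^2>0\qquad(\omega>0). \tag{9}$$

We describe the surface by a response function $\rho(\omega)$:

$$\hat f=\rho\,\mathcal C f\qquad\text{at }r=r_0. \tag{10}$$

A *mode* is an outgoing solution that obeys Eq. (10). Where $\mathcal C^2>0$ and $\beta\neq0$, no energy crosses the surface if and only if $|\rho|=1$. For $s=1$, the choices $\rho=\pm1$ describe the perfect conductor of Ref. [8]. Energy reflectivities for surfaces close to a would-be horizon are discussed in Refs. [8,16].

The Dirichlet condition of Refs. [3,4] is $f(z_0)=0$. It corresponds to $\rho=\infty$.

## II. Reflecting surfaces

### A. Modes with $l=m\gg1$

Fix $a>M$ and $0<r_0<2M$. Define $\chi>0$, $\vartheta\in(0,\pi)$ and $g\in(0,1)$ by

$$\cosh\chi=\frac a{\sqrt{\Delta(r_0)}},\qquad \cos\vartheta=\frac{a(r_0-M)}{M\sqrt{\Delta(r_0)}},\qquad g=e^{-2s\chi},$$

and let

$$T=4aM\int_{r_0}^{2M}\frac{r\,dr}{\Delta\sqrt{r(2M-r)}}=4M\Big(\chi+\frac{M\vartheta}{\epsilon}\Big). \tag{11}$$

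The integral is evaluated by substituting $r=M(1+\cos\psi)$.

We take $l=m\to\infty$ with $\omega$ in a fixed compact subset $D$ of ${\rm Re}\,\omega>0$. Appendix B proves that the outgoing solution, suitably normalized, satisfies

$$f(z_0)=\cos(\Phi+is\chi)+o(1),\qquad \frac{f'(z_0)}{l\sinh\chi}=\sin(\Phi+is\chi)+o(1) \tag{12}$$

uniformly on $D$. Here $2\Phi=\theta_l-T\omega$, and $\theta_l$ is real and independent of $\omega$.

At the surface, $W=-l\cosh\chi+O(1)$ and $\Lambda=l^2+O(l)$. Up to relative errors $O(1/l)$, Eqs. (3) and (6) give

$$q=l^{2s}\cosh2s\chi,\qquad 2\beta\,l\sinh\chi=-l^{2s}\sinh2s\chi,\qquad \mathcal C=l^{2s},$$

where the last relation fixes the sign of $\mathcal C$. Hence $\hat f/\mathcal C=\cos(\Phi-is\chi)+o(1)$, and

$$\zeta_l(\omega)\equiv\frac{\hat f-g\,\mathcal Cf}{\mathcal Cf-g\hat f}\bigg|_{z_0}=e^{i(\theta_l-T\omega)}\,[1+o(1)]. \tag{13}$$

This function is analytic and $D$ is arbitrary, so Cauchy's estimate allows us to differentiate Eq. (13) in $\omega$. The boundary condition (10) is exactly equivalent to

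$$\zeta_l(\omega)=\tilde\rho,\qquad \tilde\rho\equiv\frac{\rho-g}{1-g\rho}. \tag{14}$$

The map $\rho\mapsto\tilde\rho$ preserves the unit circle, its interior and its exterior.

### B. Unstable modes for the Dirichlet condition

Let $\rho$ be a constant, possibly infinite, other than $g$ and $1/g$. Apply Rouché's theorem to Eqs. (13) and (14). For large $l$ the modes in $D$ are

$$\omega_j=\frac{\theta_l-\arg\tilde\rho+2\pi j}{T}+\frac iT\ln|\tilde\rho|+o(1), \tag{15}$$

with one mode for each integer $j$ that places this point in $D$. They grow if $|\rho|>1$ and decay if $|\rho|<1$. For $\rho=\infty$ we have $\tilde\rho=-e^{2s\chi}$, which gives our first result.

**Result 1.** *Let $a>M$ and $0<r_0<2M$, and impose the Dirichlet condition on the $s=2$ Teukolsky function. For every sufficiently large $l=m$ there are exponentially growing modes, and their growth rate tends to*

$$\Gamma=\frac{4\chi}{T}=\frac1M\,\frac{\chi}{\chi+M\vartheta/\sqrt{a^2-M^2}}. \tag{16}$$

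The growth does not slow down at high multipoles, and it does not disappear at high spin. For $r_0=M$ we have $\chi={\rm artanh}(M/a)$ and $\vartheta=\pi/2$, so $M\Gamma\to2/(2+\pi)\approx0.39$ as $a/M\to\infty$. The limit $l\to\infty$ is taken first.

The table compares Eq. (16) with the $l=m=2$ values in Table I of Ref. [3], at $a=1.1M$.

| $r_0/M$ | 0.5 | 0.8 | 1 | 1.1 |
|---|---|---|---|---|
| $M\Gamma$ from Eq. (16) | 0.16 | 0.24 | 0.31 | 0.34 |
| $M\,{\rm Im}\,\omega$ from Ref. [3] | 0.19 | 0.26 | 0.31 | 0.32 |

Our derivation does not guarantee agreement at $l=2$, and the agreement is poorer for $r_0\ll M$ or $a\to M$.

### C. Unstable modes for an arbitrary mirror

Result 1 concerns a surface with $|\rho|\ne1$. We now show that an instability persists when the surface exchanges no energy with the field.

Fix $\omega_c>25/T$, put $w=T(\omega-\omega_c)$, and let $B$ be the rectangle $|{\rm Re}\,w|\le25$, $0\le{\rm Im}\,w\le1$. We call the surface a *mirror* if:

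- $\rho$ is analytic on $B$ with $|\rho|\le1$, as for a causal response without gain;
- $|\rho|=1$ on the real edge of $B$, so that it is lossless in this band.

The response may otherwise depend on $\omega$, $l$ and $m$ in any way. In particular, the core may have arbitrarily many sharp resonances.

**Result 2.** *Let $a>M$, $0<r_0<2M$ and $s=1$ or $2$. There is an $l_0$, independent of the mirror, such that every mirror has a mode in $B$ with ${\rm Im}\,\omega>0$ for every $l=m\ge l_0$. These modes satisfy ${\rm Im}\,\omega=O(e^{-Al})$ for every $A>0$.*

The growth rate is far below the error in Eq. (13), so its sign must come from the exact flux. For real $\omega>0$ and large $l$, Eq. (8) gives

$$1-|\zeta_l|^2=\frac{-4(1-g^2)\beta N}{|\mathcal Cf-g\hat f|^2}\bigg|_{z_0}>0, \tag{17}$$

because $N>0$ and $\beta(z_0)<0$.

Let $G=\tilde\rho/\zeta_l$, so that modes are solutions of $G=1$. The modulus of $\tilde\rho$ is maximal on the real edge. By the Cauchy–Riemann equations its phase is nondecreasing there. For any $\delta>0$, Eqs. (13) and (17) therefore imply that for large $l$

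$$|G|\le(1+\delta)e^{-{\rm Im}\,w/2}\ \text{ on }B;\qquad |G|>1,\quad \frac{d\arg G}{dw}\ge\frac12\ \text{ for real }w. \tag{18}$$

The threshold in $l$ involves only $\zeta_l$, so it does not depend on the mirror. Appendix C shows that, for a sufficiently small absolute $\delta$, conditions (18) force $G=1$ at a point with ${\rm Im}\,w>0$. This proves existence.

To bound the rate, evaluate $N$ at a large fixed $z=Z$. By Appendix B, $f$ and $f'$ are $O(e^{-Al})$ there, with $A$ as large as we wish. Equation (17) then gives $\ln|\zeta_l|=O(e^{-Al})$ on the real edge. The function $\ln|\zeta_l|$ increases with ${\rm Im}\,\omega$ at the rate $T+o(1)$, and a mode requires $|\zeta_l|\le1$. The bound follows.

The range $r_0<2M$ cannot be extended past $2M$ in general. For $r_0>2M$ there is no ergoregion, and the electromagnetic energy outside a conductor is positive and conserved.

## III. Absorbing boundary conditions

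For $s=1$ there is a natural absorbing condition: $\rho=0$, that is, $\phi_2=0$ on the surface. Observers rotating with $\Omega_0=a/(r_0^2+a^2)$ then see the tangential fields of an ingoing wave, as in the membrane description of a horizon [17]. The condition is local and dissipative in their frame.

**Result 3.** *Let $s=1$, $\rho=0$, $a>M$ and $r_0\ge M$. If $a\le\sqrt2\,r_0$, there is no mode with ${\rm Im}\,\omega\ge0$, for any $l$ and $m$. For larger spins the same holds for $m=0$ and for all $|m|\ge4(1+a^2/r_0^2)^2$.*

A mode with $\omega=0$ is understood to decay at infinity. We exclude real frequencies first and then use a continuity argument of the kind used for black holes in Ref. [18].

The separation constant $\Lambda$ is an eigenvalue of

$$H(c)=-\partial_x(1-x^2)\partial_x+V,\qquad V=\frac{(m+x)^2}{1-x^2}+1-2c(m-x)+c^2(1-x^2), \tag{19}$$

where $c=a\omega$ and $x=\cos\theta$. The eigenvalues have branch points at complex $c$, which we avoid as follows.

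Suppose a mode with ${\rm Im}\,\omega\ge0$ exists, and let $S$ be its normalized angular function. Keep $S$ fixed, and at *all* frequencies use

$$\Lambda=\langle S,H(c)S\rangle=e_0+e_1c+e_2c^2. \tag{20}$$

The coefficients are real, with $e_0\ge2$ and $0<e_2<1$. At the frequency of the supposed mode, Eq. (20) returns the true eigenvalue. It therefore suffices to show that $\hat f(z_0)\neq0$ for ${\rm Im}\,\omega\ge0$ with this choice of $\Lambda$.

We will also scale $(M,a)\to\tau(M,a)$ with $0\le\tau\le1$, keeping $r_0$, $m$ and the $e_i$ fixed. This preserves the inequalities on $r_0$ and $m$ in Result 3.

### A. Real frequencies

The symmetry $(m,\omega,x)\to(-m,-\omega,-x)$, combined with complex conjugation, lets us take $\omega>0$. Then $N>0$. Suppose $\hat f(z_0)=0$, so that $4WN=-\mathcal C^2|f|^2$ at $z_0$. Note that $K=\omega r^2-d/\omega$. There are three cases.

**(i) $K(r_0)=0$.** Here $d>0$, so $\mathcal C^2>0$ and $f(z_0)=0$. Equation (7) then gives $N=0$, a contradiction.

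**(ii) $K(r_0)>0$.** This requires $\mathcal C^2<0$, hence $d<0$. Write $K=\omega(r^2+r_2^2)$ with $r_2>0$. Then $|\mathcal C|\le2\omega r_2$. By Eq. (8) there is an angle $\varphi(z)\in[0,\pi/2]$ with

$$|\mathcal Cf|^2=4WN\sin^2\varphi,\qquad |\hat f|^2=4WN\cos^2\varphi.$$

Equation (5) gives $(|f|^2/W)'=-{\rm Im}(\bar f\hat f)/W^2$, so $|\varphi'|\le|\mathcal C|/2W$ wherever $0<\varphi<\pi/2$. Since $\varphi\to0$ at infinity,

$$\varphi(z_0)\le\int_{r_0}^\infty\frac{r_2\,dr}{r^2+r_2^2}<\frac\pi2 .$$

This contradicts $\hat f(z_0)=0$.

**(iii) $K(r_0)<0$.** This is the superradiant range, $m>0$ and $0<c<ma^2/(a^2+r_0^2)$. Appendix D shows that $\Lambda\ge0$ there. We have $K=\omega(r^2-r_1^2)$ with $r_1>r_0\ge M$. For $r\ge r_0$,

$$W'=2\omega r-K(r-M)/\Delta>0.$$

This is clear where $K\le0$. Where $K>0$ it follows from $K<\omega(r^2-M^2)$ and $\Delta>(r-M)^2$.

Let $\hat J={\rm Im}(\bar{\hat f}\hat f')$. The radial equations give

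$$J'=-2W'|f|^2,\qquad \hat J'=2W'|\hat f|^2.$$

Since $J$ vanishes at infinity and $\hat J$ vanishes at $r_0$, both are positive at $r_1$. But at $r_1$ we have $\beta=0$ and $q=-\Lambda$, and Eqs. (5) and (7) give

$$\hat J+(\Lambda^2+W'^2)J=-2\Lambda N\le0. \tag{21}$$

This is again a contradiction.

### B. Complex frequencies

**Zero frequency.** The decaying solution has $N=0$. If $am\ne0$, then $\hat f(z_0)=0$ implies $f(z_0)=0$ by Eq. (8), and then $f'(z_0)=0$ by Eq. (5). If $am=0$, then $\hat f=-e_0f$ and $f''=(e_0+\frac14-\frac34\sigma)f$. The coefficient is positive, so the decaying solution has no zero. Thus there is no static mode.

**Small frequencies.** Consider the half-line ${\rm Im}\,z=\pi/2-\arg\omega$, ${\rm Re}\,z\ge Z$, and put $u=|\omega e^z|/2$. On it,

$$f''=\big[e_0+\tfrac14+u^2+2u+O\big((1+u)(|\omega|+e^{-Z})\big)\big]f .$$

The bracket has positive real part for large $Z$ and small $|\omega|$. So $|f|^2$ is convex and tends to zero, and is therefore decreasing.

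Suppose there were modes with $\omega\to0$, for any values of $\tau$. Normalize their data at $z_0$ and pass to a convergent subsequence. The limit is a nonzero static solution with $\hat f(z_0)=0$, bounded on a horizontal half-line. Static solutions behave as $\exp(\pm z\sqrt{e_0+1/4})$, so the limit is the decaying one, which we have excluded.

**Large frequencies.** Let $\kappa=(r^2+a^2)/\sqrt\Delta$ and $k=(\kappa^2-e_2a^2)^{1/2}\ge r$. Then

$$(U+2iW')^{1/2}=\omega k+i\kappa'/k+O(1/r).$$

Since ${\rm Im}\,\omega\ge0$ and $\kappa'/k\to1$, the integral of its imaginary part over any subinterval of $[z_0,\infty)$ is uniformly bounded below. The Volterra equation for the Liouville–Green error [19] thus has a bounded kernel. Its source is $O(1/|\omega r|)$, which is integrable in $z$. Hence, uniformly in $\tau$,

$$f'/f=i\omega k\,[1+o(1)],\qquad \hat f/f=\omega^2(\kappa+k)^2[1+o(1)]\ne0\qquad\text{at }z_0 .$$

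**Continuation to flat space.** All zeros of $\hat f(z_0)$ with ${\rm Im}\,\omega\ge0$ now lie in the interior of a fixed half-annulus. By the argument principle, their number does not depend on $\tau$.

At $\tau=0$, substitution shows that $\hat f\propto r^{1/2}(X_r+i\omega X)$, where $X$ is the outgoing solution of $X_{rr}+(\omega^2-e_0/r^2)X=0$. Put $\nu=-i\omega$. If $\hat f(z_0)=0$, multiplying by $\bar X/\nu$ and integrating gives

$$|X(r_0)|^2+\frac1\nu\int_{r_0}^\infty\Big(|X_r|^2+\frac{e_0}{r^2}|X|^2\Big)dr+\nu\int_{r_0}^\infty|X|^2dr=0 .$$

The real part of the left side is positive when ${\rm Im}\,\omega>0$. So there are no zeros at $\tau=0$, and none at $\tau=1$. This proves Result 3.

## IV. Physical origin of the instabilities

The modes of Sec. II follow equatorial null rays of nearly zero energy. These rays bounce between the surface and the edge of the ergoregion at $r=2M$, and $T$ is their round-trip time. Equation (15) says that each bounce multiplies the amplitude by $|\tilde\rho|$.

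The Dirichlet condition gives $N=\beta|f'|^2$ at the surface. The outward flux of energy in the frame rotating with $\Omega_0$ has the sign of $KN$, hence of $K\beta$, which is positive for these modes. The surface therefore emits. In an ingoing wave $\psi_0$ is the dominant component, while in an outgoing wave it is the small one. Cancelling $\psi_0$ requires a reflected wave that is stronger by the factor $e^{4\chi}$. This is the source of the rate (16), and the table suggests that it also accounts for much of the fast growth found in Ref. [3].

A mirror has no such gain. Its modes grow because positive energy tunnels to infinity and leaves more negative energy behind. This is Friedman's mechanism [12], whose high-multipole rates Comins and Schutz estimated for stars by WKB methods [20].

The ingoing condition of Ref. [3] becomes $f'/f=\pm il\sinh\chi+O(1)$ at large $l$. By Eq. (12) it has no solutions in $D$. This is consistent with the weakening of that instability at $l=4,5$ reported there.

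## V. Conclusions

A superspinar with any spin $a>M$ and any radius $0<r_0<2M$ has infinitely many exponentially growing gravitational modes if its surface is a lossless mirror. The same holds for the Dirichlet condition, with the explicit rate (16). These proofs use only $a>0$, $0<r_0<2M$ and $\Delta>0$ for $r\ge r_0$. With $T$ given by the integral in Eq. (11), they also cover Kerr-like objects with $a\le M$ whose surface lies outside the would-be horizon.

A horizonless ergoregion does not by itself force instability. For $\max(M,a/\sqrt2)\le r_0<2M$, the same geometry is electromagnetically unstable with a conducting surface and mode stable with an absorbing one.

Two questions remain open. For gravitational perturbations we have shown that absorption damps the family (15), but we have not excluded other growing modes. For lossless mirrors we have not determined the fastest growth rate, which decides whether the instability matters astrophysically.

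## Appendix A: Proof of Eq. (4)

Shift $z$ so that $r-M=\epsilon\sinh z$. Then $\sigma={\rm sech}^2z$, and $W$ is a linear combination of $\cosh z$, $\tanh z$ and ${\rm sech}\,z$. Each of these satisfies

$$W'''=(1-3\sigma)W'-\tfrac32\sigma'W. \tag{A1}$$

The relation $K_r^2-2KK_{rr}=4d$ becomes

$$W'^2-2WW''+(1-3\sigma)W^2=4d. \tag{A2}$$

The first identity in Eq. (4) follows by differentiating Eq. (3). The left side of the second is

$$\mathcal L\beta+2(W^2-\Lambda)\beta'+2WW'\beta,\qquad \mathcal L=\tfrac12(\partial_z^3-\partial_z)+(s^2-\tfrac14)(2\sigma\partial_z+\sigma').$$

For $s=1$, Eq. (A1) says that $\mathcal LW=0$, and the identity follows.

For $s=2$, Eq. (A1) gives

$$\mathcal LW=2(W'-W'''),\qquad \mathcal LW^3=9WW'W''+3W'^3+18\sigma W^2W'+\tfrac32\sigma'W^3 .$$

Also $\mathcal L(W''+W)=0$, because $\mathcal L$ annihilates $\cosh z$, $2\tanh^3z-\tanh z$ and ${\rm sech}\,z-{\rm sech}^3z$. The terms of degree five, three and one in $W$ are then $4W'$ times

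$$8W^4,\qquad 10WW''+3W'^2+(15\sigma+3-8\Lambda)W^2,\qquad \Lambda(\Lambda-2).$$

By Eq. (A2) these add up to $q$. Written in terms of $r$, the identities are algebraic in $M$ and $a$, so they also hold for $\epsilon^2\le0$.

## Appendix B: The outgoing solution for $l=m\gg1$

For $\omega\in D$, the angular operator is a bounded perturbation of the spin-weighted spherical one, whose lowest eigenvalue is isolated by a gap $2l+2$. So $\Lambda$ is analytic on $D$ for large $l$, and $\Lambda=l(l+1)-2al\omega+O(1)$.

Write Eq. (1) as $f''=Qf$ and put $n=a/\sqrt\Delta$. On compact sets of $z$,

$$Q=l^2F_0+lF_1+O(1),\qquad F_0=1-n^2=\frac{r(r-2M)}\Delta,\qquad F_1=1+\frac{4aM\omega r}\Delta+2isn' .$$

**From infinity to the real axis.** Let $\alpha=\pi/2-\arg\omega$ and fix a large $Z$. On the half-line ${\rm Im}\,z=\alpha$, ${\rm Re}\,z\ge Z$,

$$Q=(l^2+|\omega r|^2)\,[1+O(e^{-Z})+O(1/l)] .$$

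Thus ${\rm Re}\,Q>0$, so ${\rm Re}(\bar ff')$ increases to zero, and ${\rm Re}(f'/f)<0$.

On the segment from $Z+1+i\alpha$ to $Z$, the function $F_0$ is close to $1$. There are two Liouville–Green solutions on it, with logarithmic derivatives $\pm l\sqrt{F_0}+O(1)$ [19, Ch. 6]. At the start of the segment, ${\rm Re}(f'/f)<0$ bounds the ratio of the plus component of $f$ to the minus component. At the end this ratio is $O(e^{-l})$. Hence

$$f'/f=-l\sqrt{F_0}+O(1)\qquad\text{at }z=Z. \tag{B1}$$

**Through the turning point.** On $[z_0,Z]$, the only zero of $F_0$ is the simple one at $z_t=z(2M)$. Define the analytic functions $\xi$, $\xi_1$ and $\eta$ by

$$\xi\xi'^2=F_0,\quad \xi(z_t)=0,\quad \xi'>0;\qquad \xi_1=\xi^{-1/2}\int_{z_t}^z\frac{F_1\,dz}{2\sqrt{F_0}};\qquad \eta=\xi+\frac{\xi_1}l .$$

Then $l^2\eta\eta'^2=Q+O(1)$. The functions $\eta'^{-1/2}{\rm Ai}(l^{2/3}\eta)$ and $\eta'^{-1/2}{\rm Bi}(l^{2/3}\eta)$ therefore solve $f''=[Q+O(1)]f$. Since $\eta-\xi=O(1/l)$, they obey the usual envelope bounds for the real argument $l^{2/3}\xi$, up to constant factors.

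By Eq. (B1), the data of $f$ at $Z$ match a multiple of the Ai solution with relative error $O(1/l)$. Variation of constants inward from $Z$, as in Ref. [19, Ch. 11], adds an error of order $l^{-1}\int|\xi|^{-1/2}dz=O(1/l)$ relative to the envelope.

The oscillatory asymptotics of Ai and its derivative now give Eq. (12), with phase

$$l\int_{z_0}^{z_t}\sqrt{n^2-1}\,dz-\int_{z_0}^{z_t}\frac{F_1\,dz}{2\sqrt{n^2-1}}-\frac\pi4 .$$

The term of $F_1$ containing $\omega$ contributes $-T\omega/2$. The term $2isn'$ contributes $is\chi$, because $n$ falls from $\cosh\chi$ to $1$. The remaining terms are real and independent of $\omega$, and they define $\theta_l/2$.

With this normalization, $f(Z)$ and $f'(Z)/l$ are $O\big(\exp[-l\int_{z_t}^Z\sqrt{F_0}\,dz]\big)$. The integral diverges as $Z\to\infty$.

## Appendix C: Conditions (18) imply a mode

Suppose $G\ne1$ on $B$. Then $h=\ln(1-G)$ is analytic there. For ${\rm Im}\,w\ge2\delta$ we have $|G|<1$, and we choose the branch with $|{\rm Im}\,h|<\pi/2$ in that region. Take $\delta\le0.1$. The constants $C_i$ below are absolute.

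We have ${\rm Re}\,h\le\ln3$ on $B$, and $|G|\le0.9$ on ${\rm Im}\,w=1/2$. The Borel–Carathéodory inequality on discs of radius $1/2$ centered on that line gives

$$|h(x+iy)|\le C_1/y\qquad(|x|\le24,\ 0<y\le\tfrac12). \tag{C1}$$

On the real edge, $1-G=-G(1-1/G)$ with ${\rm Re}(1-1/G)>0$. So ${\rm Im}\,h$ differs by less than $\pi/2$ from a continuous branch $\Theta$ of $\arg(-G)$, and $d\Theta/dw\ge1/2$. If $\Theta(0)\ge0$, then ${\rm Im}\,h>8$ on $[20,22]$. Otherwise ${\rm Im}\,h<-8$ on $[-22,-20]$, and the argument is symmetric.

Apply Poisson's formula in the rectangle $[20,22]\times[0,\frac12]$ at the point $21+iy$. The top has harmonic measure at most $2y$. On each vertical side, the density at height $y'$ is

$$2\sum_{j\ge1}\frac{\sin(2\pi jy)\sin(2\pi jy')}{\cosh2\pi j}\le C_2\,yy' .$$

Together with Eq. (C1), this gives ${\rm Im}\,h(21+iy)\ge8-C_3y$. Fix $y\le1/2$ with $C_3y\le1$. If $\delta<y/2$, this contradicts $|{\rm Im}\,h|<\pi/2$. So $G=1$ somewhere in $B$, and the point is not real because $|G|>1$ on the real edge.

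## Appendix D: Positivity of the angular operator

We show that $\langle S,H(c)S\rangle\ge0$ for $m\ge1$ and $0<c<ma^2/(a^2+r_0^2)$, under either hypothesis of Result 3.

**Large $m$.** Put $\mu=r_0^2/(r_0^2+a^2)$, so that $c<(1-\mu)m$ and $m\ge4/\mu^2$. Then

$$V=\frac{[m+x-c(1-x^2)]^2}{1-x^2}+1+4cx\ge(\mu m-1)^2+1-4(1-\mu)m>0 .$$

**The case $a\le\sqrt2\,r_0$.** Now $c\le2m/3$. For $\gamma\ge0$ let

$$p=-(mx+1)+(1-x^2)(\gamma x-b),\qquad b=\frac{c+\gamma}{m+1}.$$

Integrate $|(1-x^2)S_x-pS|^2/(1-x^2)\ge0$ by parts. The boundary terms $p|S|^2$ vanish, because $S\sim(1\mp x)^{(m\pm1)/2}$ at $x=\pm1$ and $p(-1)=m-1$. So $\langle S,HS\rangle$ is at least the minimum over $x$ of

$$V-p_x-\frac{p^2}{1-x^2}=m(m+1)-2cm-2b+2(m+1)\gamma x^2+(1-x^2)\big[c^2-\gamma-(\gamma x-b)^2\big]. \tag{D1}$$

For $m=1$ take $\gamma=0$. Then (D1) is at least $2-3c\ge0$.

For $m\ge2$ we have $\partial_cV\le2m[\frac23(1-x^2)+\frac12|x|-1]<0$, so it suffices to treat $c=2m/3$. Take $\gamma=m/6$, which gives $b=5m/[6(m+1)]$. Using $(\gamma x-b)^2\le(\gamma+b)^2$, (D1) is at least

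$$x^2\Big(\frac{4m}3-2b\Big)+(1-x^2)\Big[\frac{m^2}{12}+b\Big(\frac{2m}3-1-b\Big)\Big].$$

Both coefficients are positive. For $m=2$ this follows from $b=5/9$, and for $m\ge3$ from $b<5/6$.

## References

1. E. G. Gimon and P. Hořava, Phys. Lett. B **672**, 299 (2009).
2. G. Dotti, R. J. Gleiser, I. F. Ranea-Sandoval and H. Vucetich, Class. Quantum Grav. **25**, 245012 (2008).
3. P. Pani, E. Barausse, E. Berti and V. Cardoso, Phys. Rev. D **82**, 044009 (2010), arXiv:1006.1863.
4. V. Cardoso, P. Pani, M. Cadoni and M. Cavaglià, Class. Quantum Grav. **25**, 195010 (2008).
5. K. Nakao *et al.*, Phys. Lett. B **780**, 410 (2018), arXiv:1707.07242.
6. R. Roy, P. Kocherlakota and P. S. Joshi, arXiv:1911.06169.
7. E. Maggio, P. Pani and V. Ferrari, arXiv:1703.03696.
8. E. Maggio, V. Cardoso, S. R. Dolan and P. Pani, arXiv:1807.08840.
9. S. Hod, arXiv:1708.09399.
10. Z. Zhong, V. Cardoso and E. Maggio, arXiv:2211.16526.
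11. G. Moschidis, Commun. Math. Phys. **358**, 437 (2018), arXiv:1608.02035.
12. J. L. Friedman, Commun. Math. Phys. **63**, 243 (1978).
13. S. A. Teukolsky, Astrophys. J. **185**, 635 (1973).
14. S. A. Teukolsky and W. H. Press, Astrophys. J. **193**, 443 (1974).
15. Y. Shlapentokh-Rothman and R. Teixeira da Costa, arXiv:2007.07211, Sec. 5.3.
16. B. Chen, Q. Wang and Y. Chen, arXiv:2012.10842.
17. K. S. Thorne, R. H. Price and D. A. Macdonald (eds.), *Black Holes: The Membrane Paradigm* (Yale University Press, 1986).
18. J. B. Hartle and D. C. Wilkins, Commun. Math. Phys. **38**, 47 (1974).
19. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).
20. N. Comins and B. F. Schutz, Proc. R. Soc. Lond. A **364**, 211 (1978).
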